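# Three criteria for the weak invariance principle: a short proof of their independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Volný showed that, in any ergodic dynamical system of positive entropy, no implication holds between the martingale-coboundary decomposition in $\mathbb L^1$, the projective criterion of Dedecker and Rio, and the Maxwell–Woodroofe condition. We give a short proof of their theorem. We postpone each increment of a martingale by a random time, in such a way that two increments are never pending together. The conditional expectations that enter the three criteria then have disjoint supports and can be computed exactly.

*MSC:* 60F05; 60F17; 60G10; 28D05; 60G42

*Keywords:* Stationary process; Weak invariance principle; Martingale-coboundary decomposition; Projective criterion; Maxwell–Woodroofe condition

## 1. Introduction

Throughout, $(\Omega,\mathcal A,\mu,T)$ is an ergodic dynamical system, with $T$ an invertible, bimeasurable, measure-preserving map of the probability space $(\Omega,\mathcal A,\mu)$. For a function $f$, put $S_n(f)=\sum_{i=0}^{n-1}f\circ T^i$. The *invariance principle* holds for $f$ if the polygonal line through the points $(j/n,\,S_j(f)/\sqrt n)$, $0\le j\le n$, converges in law in $C[0,1]$ to $\sigma W$, where $W$ is a standard Brownian motion and $\sigma>0$.

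By a *filtration* we mean an increasing sequence of $\sigma$-algebras of the form $\mathcal F_i=T^{-i}\mathcal F_0$, $i\in\mathbb Z$. A *martingale difference* is an integrable $\mathcal F_0$-measurable function $d$ with $\mathbb E(d|\mathcal F_{-1})=0$. Each of the following criteria concerns a filtration and a centered $\mathcal F_0$-measurable function $f\in\mathbb L^2$.

*Martingale-coboundary decomposition*

The first criterion goes back to Gordin [10]:

$$f=m+g-g\circ T\quad\text{for some martingale difference } m \text{ and some } g\in\mathbb L^1. \tag{G}$$

When $\mathbb E(f|\mathcal F_{-\infty})=0$, it amounts to the convergence of $\sum_i\mathbb E(f\circ T^i|\mathcal F_0)$ in $\mathbb L^1$, see [17]. The invariance principle follows if $m\neq0$ and $g$ are square integrable [12], but (G) alone does not guarantee it [19].

*Projective criterion*

The second criterion is due to Dedecker [3] and to Dedecker and Rio [5], who derived a functional central limit theorem from it:

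$$\sum_{i\ge1} f\,\mathbb E(f\circ T^i|\mathcal F_0)\quad\text{converges in }\mathbb L^1. \tag{DR}$$

*Maxwell–Woodroofe condition*

The third criterion is

$$\sum_{n\ge1} n^{-3/2}\,\|\mathbb E(S_n(f)|\mathcal F_0)\|_2<\infty. \tag{MW}$$

It yields the central limit theorem (Maxwell and Woodroofe [13]) and its functional version (Peligrad and Utev [14]).

Durieu and Volný [7] proved that none of these criteria implies another. Their construction was taken up by Durieu [6], who added Hannan's condition to the list, and by Giraudo [9, Proposition 2.3]. A related separation result is [4, Proposition 5.4]. We know of no earlier simplification of the proof in [7].

We state the theorem in Section 2. Section 3 builds a family of disjoint towers, Section 4 studies a function carried by them, and Section 5 concludes with three choices of coefficients.

## 2. Main results

We prove the theorem of Durieu and Volný in the following form.

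**Theorem.** *Every ergodic dynamical system of positive entropy carries a filtration and three centered $\mathcal F_0$-measurable functions in $\mathbb L^2$, all satisfying the invariance principle, such that:*

1. *the first satisfies* (DR) *and* (MW), *but not* (G);
2. *the second satisfies* (G) *and* (MW), *but not* (DR);
3. *the third satisfies* (G) *and* (DR), *but not* (MW).

This contains all six assertions of the theorem in [7]. In the numbering used there, the first function gives (i) and (iii), the second gives (ii) and (v), and the third gives (iv) and (vi).

The proof in [7] obtains two independent factors from the theorems of Sinai and Ornstein, and constructs almost invariant sets in one of them. Each criterion is then analysed with the Marcinkiewicz–Zygmund inequality, up to errors caused by the lack of exact invariance. Assertion (vi) needs a second model, and the invariance principle in (iv) needs a further adjustment of the sets.

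Here there is one independent sequence and one explicit model, with no error terms. The proof uses just two outside results: Sinai's factor theorem and the invariance principle for martingale differences.

We keep from [7] the idea of placing delayed signs on disjoint sets. Sums of shifted martingale differences also serve as counterexamples in [18], and martingale differences built on Rokhlin towers appear in [20]. Our process is a relative of the renewal-type Markov chains of [11, 14]. The rule that makes our towers disjoint is the registration rule of the classical type II particle counter (see, e.g., [8]).

## 3. Preliminary

Here are the two results that we use.

**Sinai's factor theorem** ([16]; for this formulation see [15, Section 1]). *Let $\nu$ be a probability on a countable set, with entropy $-\sum_x\nu(x)\log\nu(x)$ less than the entropy of the ergodic system. Then there is a measurable function $\xi_0$ such that the variables $\xi_i=\xi_0\circ T^i$, $i\in\mathbb Z$, are independent with law $\nu$.*

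(If $\Omega$ is not a standard space, apply the theorem to the factor generated by a finite partition of sufficient entropy.)

**Martingale invariance principle** ([1, Theorem 23.1]). *In an ergodic system, every nonzero martingale difference $d\in\mathbb L^2$ satisfies the invariance principle, with $\sigma=\|d\|_2$.*

Assume from now on that the entropy of the system is positive. Let $\nu$ be the symmetric law on $\mathbb Z$ with

$$\nu(k)=\nu(-k)=\delta k^{-5/2},\qquad k\ge1,$$

the remaining mass being at $0$. Its entropy and its first absolute moment both tend to $0$ with $\delta$. So we can fix $\delta>0$ such that Sinai's theorem applies and $\mathbb E|\xi_0|<1$. Our filtration is $\mathcal F_i=\sigma(\xi_j:\ j\le i)$.

Think of $\xi_i$ as blocking the next $|\xi_i|$ instants. Let $B$ be the event that the instant $0$ is not blocked, and split it according to the value of $|\xi_0|$:

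$$B=\{|\xi_{-l}|<l\ \text{ for all } l\ge1\},\qquad B_k=B\cap\{|\xi_0|=k\}.$$

Here and below, $k$ ranges over the positive integers.

**Lemma 1.** *There is a constant $c>0$ such that $\mu(B_k)=ck^{-5/2}$ for all $k$. The sets $T^jB_k$, for $k\ge1$ and $0\le j\le k$, are pairwise disjoint.*

**Proof.** We have $\mu(\Omega\setminus B)\le\sum_{l\ge1}\mu(|\xi_0|\ge l)=\mathbb E|\xi_0|<1$. As $B\in\mathcal F_{-1}$ is independent of $\xi_0$, the first claim holds with $c=2\delta\mu(B)$.

Let $0\le j\le k$. On $T^jB_k$ we have $|\xi_{-j}|=k\ge j$, while $|\xi_{-l}|<l-j\le l$ for every $l>j$. Thus $j$ is the largest $l\geq 0$ for which $|\xi_{-l}|\ge l$, and $k=|\xi_{-j}|$. A point of $T^jB_k$ therefore determines both $j$ and $k$. $\square$

## 4. General approach

### 4.1. The model

Take numbers $\theta_k\ge0$ with

$$0<\sum_k\theta_k^2k^{-5/2}<\infty, \tag{1}$$

and put

$$m_k=\theta_k\operatorname{sgn}(\xi_0)\,\mathbb 1_{B_k},$$

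where $\operatorname{sgn}(0)=0$. Each $m_k$ is a martingale difference, because $B\in\mathcal F_{-1}$ and $\xi_0$ is symmetric and independent of $\mathcal F_{-1}$. Define

$$m=\sum_k m_k,\qquad f=\sum_k m_k\circ T^{-k},\qquad g=\sum_k\sum_{j=1}^{k}m_k\circ T^{-j}. \tag{2}$$

In words, $f$ delivers the increment $m_k$ with a delay of $k$ steps, and $g$ is the amount pending.

Since $|m_k\circ T^{-j}|=\theta_k\mathbb 1_{T^jB_k}$, Lemma 1 shows that the terms of each sum in (2) have disjoint supports. Hence

$$\|f\|_2^2=\|m\|_2^2=c\sum_k\theta_k^2k^{-5/2},\qquad \mathbb E|g|^q=c\sum_k\theta_k^q\,k^{-3/2}\quad(q>0). \tag{3}$$

By (1), the series for $m$ and $f$ converge in $\mathbb L^2$. So $m$ is a nonzero martingale difference, and $f$ is centered and $\mathcal F_0$-measurable. The function $g$ is $\mathcal F_{-1}$-measurable, and

$$g\circ T=\sum_k\sum_{j=0}^{k-1}m_k\circ T^{-j},\qquad\text{so that}\qquad f=m+g-g\circ T. \tag{4}$$

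### 4.2. The criteria and the invariance principle

For $i\ge0$, write $f_i=\mathbb E(f\circ T^i|\mathcal F_0)$.

**Proposition 1.** *We have $f_i=\sum_{k\ge i}m_k\circ T^{i-k}$. The functions $f_0=f,\,f_1,\,f_2,\dots$ have disjoint supports, and $\sum_{i\ge1}f_i=g\circ T$ pointwise.*

**Proof.** In $f\circ T^i=\sum_km_k\circ T^{i-k}$, the terms with $k\ge i$ are $\mathcal F_0$-measurable, and the others have conditional expectation zero. This gives the formula. It shows that $f_i$ vanishes outside $\bigcup_{k\ge i}T^{k-i}B_k$, and these unions are disjoint by Lemma 1. Summing over $i\ge1$ and putting $j=k-i$ gives the series in (4). $\square$

**Proposition 2.**

(a) *The function $f$ always satisfies* (DR).

(b) *It satisfies* (G) *if and only if $\sum_k\theta_kk^{-3/2}<\infty$.*

(c) *For every $n\ge1$,*

$$\|\mathbb E(S_n(f)|\mathcal F_0)\|_2^2=c\sum_k\theta_k^2k^{-5/2}\min(n,k+1). \tag{5}$$

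*In particular,* (MW) *holds if $\sum_k\theta_k^2k^{-9/4}<\infty$.*

**Proof.** (a) By Proposition 1, $ff_i=0$ for all $i\ge1$.

(b) By (3), the condition says that $g\in\mathbb L^1$, and then (4) is the required decomposition. Conversely, suppose that $f=m'+g'-g'\circ T$ as in (G). Then

$$\sum_{i=1}^nf_i=\mathbb E(g'\circ T-g'\circ T^{n+1}|\mathcal F_0)$$

has $\mathbb L^1$-norm at most $2\|g'\|_1$. By Proposition 1 and Fatou's lemma, $g\in\mathbb L^1$.

(c) By disjointness of the supports, the left side of (5) equals

$$\sum_{i=0}^{n-1}\|f_i\|_2^2=\sum_{i=0}^{n-1}\sum_{k\ge i}\|m_k\|_2^2=\sum_k\min(n,k+1)\,\|m_k\|_2^2 ,$$

and $\|m_k\|_2^2=c\,\theta_k^2k^{-5/2}$. Now $\min(n,k+1)\le n^{3/4}(2k)^{1/4}$. If $\sum_k\theta_k^2k^{-9/4}<\infty$, the general term of the series in (MW) is therefore $O(n^{-9/8})$. $\square$

**Proposition 3.** *For every nonzero martingale difference $d\in\mathbb L^2$, the function $d+g-g\circ T$ satisfies the invariance principle. In particular, so does $f$.*

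**Proof.** Since $S_j(g-g\circ T)=g-g\circ T^j$, the martingale invariance principle reduces the claim to showing that $n^{-1/2}\max_{0\le j\le n}|g\circ T^j|\to0$ in probability.

Comparing (2) and (4), we see that at each point $g\circ T$ equals $m$, $g$ or $0$. Hence $|g\circ T|\le\max(|g|,|m|)$, and by induction

$$\max_{0\le j\le n}|g\circ T^j|\le|g|+\max_{0\le j<n}|m\circ T^j|.$$

The function $g$ is finite, so $|g|/\sqrt n\to0$. As $m\in\mathbb L^2$, for each $\varepsilon>0$ we also have

$$\mu\Big(\max_{0\le j<n}|m\circ T^j|>\varepsilon\sqrt n\Big)\le n\,\mu(m^2>\varepsilon^2n)\longrightarrow0. \qquad\square$$

## 5. Proof of the theorem

### 5.1. *Counterexample* 1, *proofs of* (i) *and* (iii)

Let $\theta_k=\sqrt k$. Then

$$\sum_k\theta_k^2k^{-9/4}=\sum_kk^{-5/4}<\infty,\qquad \sum_k\theta_kk^{-3/2}=\sum_k\frac1k=\infty.$$

The first relation implies (1). By Propositions 2 and 3, $f$ satisfies (DR), (MW) and the invariance principle, but not (G).

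### 5.2. *Counterexample* 2, *proofs of* (ii) *and* (v)

Let $\theta_k=k$ if $k=2^j$ with $j\ge1$, and $\theta_k=0$ otherwise. Then $\sum_k\theta_k^2k^{-9/4}=\sum_j2^{-j/4}<\infty$, so (1) holds and $f$ satisfies (MW). By (3),

$$\mathbb E|g|=c\sum_j2^{-j/2}<\infty,\qquad \mathbb E|g|^{3/2}=c\sum_j1=\infty.$$

The counterexample is $f+h$, where

$$h=\operatorname{sgn}(\xi_0)\sqrt{|g|}.$$

As $g$ is integrable and $\mathcal F_{-1}$-measurable, $h$ is a martingale difference in $\mathbb L^2$. The supports of $h$ and $m$ are disjoint, so $m+h\ne0$. Therefore

$$f+h=(m+h)+g-g\circ T$$

satisfies (G) and, by Proposition 3, the invariance principle. It also satisfies (MW), because $\mathbb E(S_n(h)|\mathcal F_0)=h$ for all $n$.

For $i\ge1$ we have $\mathbb E((f+h)\circ T^i|\mathcal F_0)=f_i$. By Proposition 1 and (4), the series in (DR) has the pointwise sum

$$\sum_{i\ge1}(f+h)f_i=h\cdot(g\circ T)=hg+h(m-f).$$

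The last term is integrable, being a product of two functions in $\mathbb L^2$. But $\xi_0$ is independent of $g$, so

$$\mathbb E|hg|=\mu(\xi_0\ne0)\,\mathbb E|g|^{3/2}=\infty.$$

Thus the series does not converge in $\mathbb L^1$, and (DR) fails for $f+h$.

### 5.3. *Counterexample* 3, *proofs of* (iv) *and* (vi)

Let $\theta_k=k^{5/4}/j$ if $k=2^j$ with $j\ge1$, and $\theta_k=0$ otherwise. Then

$$\sum_k\theta_k^2k^{-5/2}=\sum_j\frac1{j^2}<\infty,\qquad \sum_k\theta_kk^{-3/2}=\sum_j\frac{2^{-j/4}}{j}<\infty.$$

So (1) holds, and $f$ satisfies (DR), (G) and the invariance principle. For $n\ge2$, keep in (5) only the term $k=2^j$ with $j=\lceil\log_2n\rceil$. This term equals $cn/j^2$, whence

$$\sum_{n\ge2}\frac{\|\mathbb E(S_n(f)|\mathcal F_0)\|_2}{n^{3/2}}\ge\sqrt c\,\sum_{n\ge2}\frac1{n\lceil\log_2n\rceil}=\infty.$$

Thus (MW) fails, and the theorem is proved. $\square$

### 5.4. *A remark on the filtration*

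As in [7], the criteria have been tested against one fixed filtration. The following addition, which the theorem does not need, shows that the examples can be modified so that no other filtration restores the missing criterion.

Let $u$ be one of the three counterexamples, and put $u_\lambda=u+\lambda m$ for real $\lambda$. Adding $\lambda m$ does not affect (G) or (MW). It changes the series in (DR) by $\lambda\sum_{i\geq1} mf_i=\lambda\sum_{i\geq1}m_i^2$, which converges in $\mathbb L^1$. So $u_\lambda$ and $u$ satisfy the same criteria for $(\mathcal F_i)$. By Proposition 3, $u_\lambda$ satisfies the invariance principle if $\lambda\ne-1$.

*Counterexamples 2 and 3.* Take $\lambda=\pi$. The function $u$ has algebraic values and vanishes on $\bigcup_kB_k$, and the nonzero $\theta_k$ are algebraic and distinct. Hence $\pi m_k=u_\pi\mathbb 1_{\{|u_\pi|=\pi\theta_k\}}$. Each $f_i$ is therefore measurable with respect to $\mathcal G_0=\sigma(u_\pi\circ T^j:\ j\le0)\subset\mathcal F_0$, so that $\mathbb E(u_\pi\circ T^i|\mathcal G_0)=f_i$ for $i\ge1$.

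It follows that (DR), respectively (MW), fails for the natural filtration of $u_\pi$. Conditioning on $\mathcal G_0$ is a contraction of $\mathbb L^1$ and of $\mathbb L^2$, so the criterion fails for every filtration to which $u_\pi$ is adapted (compare [18, Remark 1]).

*Counterexample 1.* Assertions (i) and (iii) do not ask for the invariance principle, so we may take $\lambda=-1$. Then $u_{-1}=f-m=g-g\circ T$. The functions $m_k\circ T^j$ ($k\ge1$, $j\in\mathbb Z$) are orthogonal, so

$$\|S_n(u_{-1})\|_2^2=2\sum_k\min(n,k)\|m_k\|_2^2=o(n).$$

Suppose that $u_{-1}=m'+g'-g'\circ T$, with $g'\in\mathbb L^1$ and $m'$ a martingale difference for an arbitrary filtration. Then $\|S_n(m')\|_1=o(\sqrt n)$. Burkholder's weak inequality for the square function [2, Theorem 3.1] states that

$$t\,\mu\big(S_n(m'^2)>t^2\big)\le3\|S_n(m')\|_1,\qquad t>0.$$

With $t=\varepsilon\sqrt n$, it shows that $S_n(m'^2)/n\to0$ in probability, so $m'=0$ by the ergodic theorem. Then $g-g'$ is invariant, hence constant, which contradicts $g\notin\mathbb L^1$.
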